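\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[On the BMO conjecture for biharmonic hypersurfaces]{\textbf{On the Balmu\c{s}--Montaldo--Oniciuc conjecture for biharmonic hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed proper biharmonic hypersurface $M^n\subset S^{n+1}(1)$ with constant mean curvature, we prove that if $4\leq n\leq 9$, then $M$ is the hypersphere $S^n(1/\sqrt2)$ or a product $S^k(1/\sqrt2)\times S^{n-k}(1/\sqrt2)$. The same holds in higher dimensions when the trace of the shape operator is at most $\max\{1,\frac12\sqrt{n-1}-1\}$ in absolute value. This settles the classification conjecture of Balmu\c{s}, Montaldo and Oniciuc for all closed hypersurfaces of $S^5$ and $S^6$.
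\end{abstract}

\section{\textbf{Introduction}}

Forty years after the work of Jiang \cite{Jia86} on biharmonic maps, the biharmonic hypersurfaces of spheres have not been classified. Only two families of non-minimal examples are known, and Balmu\c{s}, Montaldo and Oniciuc \cite{BMO08} conjectured in 2008 that there are no others. We refer to \cite{FO20} for a survey.

\vspace{2mm}
\noindent
\textbf{Classification conjecture.} \emph{Every proper biharmonic hypersurface of the unit sphere $S^{n+1}$ is an open part of}
\begin{equation}\label{std}
S^n\big(\tfrac1{\sqrt2}\big)\qquad\text{or}\qquad S^k\big(\tfrac1{\sqrt2}\big)\times S^{n-k}\big(\tfrac1{\sqrt2}\big),\quad 1\leq k<\tfrac n2 .
\end{equation}

Throughout, hypersurfaces are connected and immersed. We write $\mathcal A$ for the shape operator, $H=\tr\mathcal A$ for the unnormalized mean curvature, $S=\tr\mathcal A^2$, and $\Delta=\Div\nabla$. A hypersurface $M^n\subset S^{n+1}$ is \emph{biharmonic} if it is a critical point of the bienergy, which means that
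\begin{equation}\label{bih}
\Delta H=(S-n)H,\qquad 2\mathcal A\nabla H+H\nabla H=0.
\end{equation}
It is \emph{proper} if it is not minimal.

The conjecture splits into two problems. The first is to show that $H$ is constant. This is the hypersurface case of a second conjecture in \cite{BMO08}, and we shall use the following result on it.

\vspace{2mm}
\noindent
\textbf{Theorem 1 (Guan--Li--Vrancken \cite{GLV21}, Fu--Hong--Zhan \cite{FHZ23}).} \emph{Every biharmonic hypersurface of $S^5$ or $S^6$ has constant mean curvature.}
\vspace{2mm}

Recently Fu, Hong and Yang \cite{FHY26} proved that biharmonic hypersurfaces in space forms of non-positive curvature are minimal, and obtained restrictions on solutions in spheres with non-constant $H$.

The present paper concerns the second problem, which is to classify the solutions with constant $H\neq0$. By \eqref{bih}, these are exactly the hypersurfaces with constant $H\neq 0$ and $S=n$. The problem is singled out in \cite{BMO11}.

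The case $n=2$ was solved by Caddeo, Montaldo and Oniciuc \cite{CMO01}. For $n=3$, Chang's theorem \cite{Cha93} on closed hypersurfaces of $S^4$ with constant $H$ and $S$ leads to:

\vspace{2mm}
\noindent
\textbf{Theorem 2 (Balmu\c{s}--Montaldo--Oniciuc \cite{BMO10}).} \emph{The classification conjecture holds for closed hypersurfaces of $S^4$.}
\vspace{2mm}

We know of no dimension $n\geq4$ in which the corresponding statement has been proved. It holds for isoparametric hypersurfaces \cite{IIU09} and for closed hypersurfaces with at most three distinct principal curvatures \cite{Fu14}. It also holds when $|H|$ is close to its largest possible value:

\vspace{2mm}
\noindent
\textbf{Theorem 3 (Balmu\c{s}--Oniciuc \cite{BO12}).} \emph{Let $M^n\subset S^{n+1}$ $(n>2)$ be proper biharmonic with constant $H$. If $|H|\geq n-2$, then $M$ is an open part of $S^n(1/\sqrt2)$ or of $S^1(1/\sqrt2)\times S^{n-1}(1/\sqrt2)$.}
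\vspace{2mm}

Nistor \cite{Nis21} excluded, for complete hypersurfaces, a further interval of values of $|H|$ just below $n-2$. The recent classifications in $S^5$ in \cite{HXZ26, GLLY26} do not apply to this problem, since they concern minimal hypersurfaces with an additional constant curvature function.

Our sign analysis parallels that in the proof of the following result on Chern's conjecture, which extends \cite{dB90} and \cite{TWY20}.

\vspace{2mm}
\noindent
\textbf{Theorem 4 (Tang--Yan \cite{TY20}).} \emph{A closed hypersurface $M^n\subset S^{n+1}$ $(n>3)$ with non-negative scalar curvature and constant $\tr\mathcal A,\ldots,\tr\mathcal A^{n-1}$ is isoparametric.}
\vspace{2mm}

Its proof applies Stokes' theorem to an $(n-1)$-form $\psi$ built from the connection forms of the principal frame. The differential $d\psi$ is the sum of a curvature term and one term for each principal direction. The signs of the latter terms are determined by the linear relations which the constant power sums impose on the derivatives of the principal curvatures.

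The biharmonic setting differs in two ways. First, $\psi$ is defined only where the principal curvatures are simple, and here they may be multiple everywhere. Our form, which can be written as $\psi$ with polynomial weights, is smooth on all of $M$. Second, only two power sums are constant. The derivatives of the principal curvatures in a given direction then vary in a space of dimension $n-2$ instead of a line, so a new sign lemma is required. This is Assertion 4.1. Our main result is:

\begin{thm}\label{main}
Let $M^n$ $(n>3)$ be a closed hypersurface in $S^{n+1}$ with constant $H\neq0$ and constant $S\leq n$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $n\leq 9$;
\item[(ii)] $|H|\leq\max\big\{1,\ \frac12\sqrt{n-1}-1\big\}$.
\end{enumerate}
Then $\nabla\mathcal A=0$, and the image of $M$ is a round hypersphere or a product $S^k(r)\times S^{n-k}(\sqrt{1-r^2})$.
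\end{thm}

The case $S=n$ gives:

\begin{cor}\label{cor1}
Let $M^n$ $(n>3)$ be a closed proper biharmonic hypersurface in $S^{n+1}$ with constant mean curvature. If \textup{(i)} or \textup{(ii)} holds, then the image of $M$ is congruent to one of the hypersurfaces \eqref{std}.

In particular, for every $n>3$ one has $|H|\geq1$. Equality holds if and only if $n=2k+1$ and the image is $S^k(1/\sqrt2)\times S^{k+1}(1/\sqrt2)$.
\end{cor}

By Theorem 1, the assumption on the mean curvature can be dropped for $n=4,5$:

\begin{cor}\label{cor2}
The classification conjecture holds for closed hypersurfaces of $S^5$ and $S^6$. The image of a closed proper biharmonic hypersurface is $S^4$ or $S^1\times S^3$ in $S^5$, and it is $S^5$, $S^1\times S^4$ or $S^2\times S^3$ in $S^6$, where every factor has radius $1/\sqrt2$.
\end{cor}

\begin{rem}
By Maeta and Ou \cite{MO20}, a closed biharmonic hypersurface in a sphere with constant scalar curvature has constant mean curvature. So Corollary \ref{cor1} also holds with the former assumption in place of the latter. We do not settle the conjecture in full: closedness is used in the proof, and for $n\geq10$ we treat only the range \textup{(ii)}.
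\end{rem}

Besides Assertion 4.1, the proof needs a one-sided bound on the principal curvatures. It is attained by all the hypersurfaces \eqref{std}.

\begin{prop}\label{bound}
Let $M^n\subset S^{n+1}$ be a closed hypersurface with constant $H>0$ and $S\leq n$. Then every principal curvature is at most $1$.
\end{prop}

The differential of our weighted form is a linear combination of three known identities, which we rederive in Lemma \ref{ident}. They go back to Peng and Terng \cite{PT83, PT83'} in the minimal case. Versions for constant mean curvature, together with lower bounds for $|\nabla^2\mathcal A|^2$ of the kind given in Lemma \ref{est}, are standard in pinching theory; see \cite{CN90, XX10, GLX18}. The constancy of $S$ was also used to estimate weighted norms of $\nabla\mathcal A$ by Yang and Cheng \cite{YC98}. The new ingredients are Assertion 4.1 and the choice of weights which, with Proposition \ref{bound}, gives a sign for every value of $H$ when $n\leq 9$.

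Section 2 contains the proof of Proposition \ref{bound}. Section 3 collects the identities and estimates that we need. Theorem \ref{main} and its corollaries are proved in Section 4.

\section{\textbf{Principal curvatures of hypersurfaces with $S\leq n$}}

Let $e_1,\ldots,e_n$ be a local orthonormal frame with dual frame $\theta_1,\ldots,\theta_n$. Denote the components of $\mathcal A$, $\nabla\mathcal A$ and $\nabla^2\mathcal A$ by $h_{ij}$, $h_{ijk}$ and $h_{ijkl}=\nabla_l\nabla_kh_{ij}$. By the Codazzi equation, $h_{ijk}$ is totally symmetric and $h_{ijkl}$ is symmetric in $i,j,k$. The Gauss equation and the Ricci identity are
\begin{gather}
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+h_{ik}h_{jl}-h_{il}h_{jk},\label{gauss}\\
h_{ijkl}-h_{ijlk}=\sum_m\big(h_{mj}R_{mikl}+h_{im}R_{mjkl}\big).\label{ricci}
\end{gather}
In pointwise calculations we always choose the frame so that $h_{ij}=\lambda_i\delta_{ij}$ at the point considered. The $\lambda_i$ need not be distinct. We first recall two classical formulas (cf.\ \cite{Sim68, PT83}).

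\begin{lem}\label{simons}
If $H$ is constant, then
\begin{gather}
t_{ij}:=h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j),\label{tij}\\
\Delta\mathcal A=(n-S)\mathcal A+H(\mathcal A^2-I).\label{lap}
\end{gather}
\end{lem}

\begin{proof}
At the point considered, \eqref{ricci} reads $h_{ijkl}-h_{ijlk}=(\lambda_i-\lambda_j)R_{ijkl}$. Taking $k=i$ and $l=j$ gives \eqref{tij}. Since $\sum_kh_{kkij}=0$,
$$\Delta h_{ij}=\sum_k(h_{kijk}-h_{kikj})=\delta_{ij}\sum_k(\lambda_i-\lambda_k)(1+\lambda_i\lambda_k),$$
which is \eqref{lap}.
\end{proof}

We can now prove Proposition \ref{bound}.

\begin{proof}
Let $\mu$ be the maximum over $M$ of the largest principal curvature. It is attained at some point $p$ in a unit direction $e_1$, and $\mu\geq H/n>0$. Extend $e_1$ by parallel transport along the geodesics from $p$. The function $h_{11}$ has a local maximum at $p$, so \eqref{lap} gives
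$$0\geq (n-S)\mu+H(\mu^2-1)\geq H(\mu^2-1).$$
Hence $\mu\leq1$.
\end{proof}

\section{\textbf{Preliminaries for the proof of Theorem \ref{main}}}

In the rest of the paper, $M$ is closed, and $H\neq 0$ and $S\leq n$ are constant. We choose the unit normal for which $H>0$. This also orients $M$.

\subsection{Notations.}\quad
Put
$$f=\tr\mathcal A^3,\qquad D=\Delta\mathcal A,\qquad T=\frac12\sum_{i,j}t_{ij}^2 .$$
By Lemma \ref{simons}, $D$ is diagonal, and its entries satisfy
\begin{equation}\label{di}
d_i=\sum_jt_{ij}=(n-S)\lambda_i+H(\lambda_i^2-1),\qquad\sum_id_i=0.
\end{equation}
For a symmetric polynomial $\phi(x,y,z)$, write
$$\br{\phi}=\sum_{i,j,k}\phi(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2 ,$$
and let $s=x+y+z$ and $q=x^2+y^2+z^2$. Then $\br1=|\nabla\mathcal A|^2$, and
\begin{equation}\label{sq}
\sum\lambda_ih_{ijk}^2=\frac{\br s}3,\qquad \sum\lambda_i^2h_{ijk}^2=\frac{\br q}3,\qquad \sum\lambda_i\lambda_jh_{ijk}^2=\frac{\br{s^2-q}}6 .
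\end{equation}

Differentiating $H$ and $S$ once, we obtain for each $k$
\begin{equation}\label{con1}
\sum_ih_{iik}=0,\qquad\sum_i\lambda_ih_{iik}=0.
\end{equation}
Differentiating twice, we obtain for each $i$
\begin{equation}\label{con2}
\sum_jh_{jjii}=0,\qquad\sum_j\lambda_jh_{jjii}=-\sum_{j,k}h_{ijk}^2 .
\end{equation}
Finally, $\Delta S=0$ gives
\begin{equation}\label{norm}
\br1=-\sum_i\lambda_id_i=S(S-n)+H^2-Hf .
\end{equation}

\subsection{Second derivatives of $f$.}\quad

\begin{lem}\label{ident}
The following identities hold on $M$:
\begin{align}
\tfrac H3\,\Delta f&=|D|^2+(n-S)\br1+\tfrac{2H}3\br s,\label{I1}\\
\Div(\mathcal A\nabla f)&=3T+\br{3+s^2-2q},\label{I2}\\
-\tfrac H2\,\Delta f&=|\nabla^2\mathcal A|^2+\br{2n+3-S+Hs+s^2-2q}.\label{I3}
\end{align}
\end{lem}

\begin{proof}
The diagonal entries of the Hessian of $f$ are given by
\begin{equation}\label{hess}
\tfrac13f_{jj}=\sum_i\lambda_i^2h_{iijj}+2\sum_{i,k}\lambda_ih_{ijk}^2 .
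\end{equation}
Summing over $j$ gives $\frac13\Delta f=\sum_i\lambda_i^2d_i+\frac23\br s$. By \eqref{di} and \eqref{norm},
$$H\sum_i\lambda_i^2d_i=\sum_i\big(d_i-(n-S)\lambda_i\big)d_i=|D|^2+(n-S)\br1 .$$
This proves \eqref{I1}.

Since $\Div\mathcal A=\nabla H=0$, we have $\Div(\mathcal A\nabla f)=\sum_j\lambda_jf_{jj}$. Substitute $h_{iijj}=h_{jjii}+t_{ij}$ in \eqref{hess}, and use \eqref{con2} and \eqref{sq}. We get
$$\tfrac13\Div(\mathcal A\nabla f)=\sum_{i,j}\lambda_i^2\lambda_jt_{ij}+\tfrac13\br{s^2-2q}.$$
As $t_{ij}$ is skew-symmetric and $\lambda_i\lambda_j(\lambda_i-\lambda_j)=t_{ij}-(\lambda_i-\lambda_j)$,
$$\sum_{i,j}\lambda_i^2\lambda_jt_{ij}=\frac12\sum_{i,j}\lambda_i\lambda_j(\lambda_i-\lambda_j)t_{ij}=T-\sum_i\lambda_id_i=T+\br1 .$$
This proves \eqref{I2}.

For \eqref{I3}, we commute covariant derivatives twice:
\begin{align*}
\Delta h_{ijk}={}&\nabla_kD_{ij}+2\sum_{l,m}\big(h_{mjl}R_{mikl}+h_{iml}R_{mjkl}\big)+\sum_{l,m}h_{ijm}R_{mlkl}\\
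&+\sum_{l,m}\big(h_{mj}\nabla_lR_{mikl}+h_{im}\nabla_lR_{mjkl}\big).
\end{align*}
By \eqref{lap}, \eqref{gauss} and \eqref{con1},
\begin{align*}
\nabla_kD_{ij}&=\big(n-S+H(\lambda_i+\lambda_j)\big)h_{ijk},\\
\sum_{l,m}h_{mjl}R_{mikl}&=(1+\lambda_i\lambda_k)h_{ijk},\\
\sum_{l,m}h_{ijm}R_{mlkl}&=(n-1+H\lambda_k-\lambda_k^2)h_{ijk},\\
\sum_{l,m}h_{mj}\nabla_lR_{mikl}&=\lambda_j(\lambda_i-\lambda_j)h_{ijk}.
\end{align*}
The two remaining sums are obtained by interchanging $i$ and $j$. Adding up, we find
$$\Delta h_{ijk}=(2n+3-S+Hs+s^2-2q)\,h_{ijk},$$
where $s$ and $q$ are evaluated at $(\lambda_i,\lambda_j,\lambda_k)$. Hence the right side of \eqref{I3} equals $\frac12\Delta|\nabla\mathcal A|^2$, and by \eqref{norm} so does the left side.
\end{proof}

\subsection{Two estimates.}\quad

\begin{lem}\label{est}
At every point,
$$T\geq\frac{|D|^2}n,\qquad |\nabla^2\mathcal A|^2\geq\frac32\,T+\frac{3|D|^2}{2(n+4)} .$$
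\end{lem}

\begin{proof}
Since $\sum_id_i=0$, we have $\sum_{i,j}(d_i\pm d_j)^2=2n|D|^2$. The first inequality follows by applying the Cauchy--Schwarz inequality to $|D|^2=\frac12\sum_{i,j}(d_i-d_j)t_{ij}$.

Let $\sigma_{ij}=\frac12(h_{iijj}+h_{jjii})$ and $U=\sum_i\sigma_{ii}^2+3\sum_{i\neq j}\sigma_{ij}^2$. Then
$$|\nabla^2\mathcal A|^2\geq\sum_ih_{iiii}^2+3\sum_{i\neq j}h_{iijj}^2=U+\frac32\,T .$$
By \eqref{con2}, $\sum_j\sigma_{ij}=d_i/2$, so $|D|^2=\sum_{i,j}(d_i+d_j)\sigma_{ij}$. Therefore
$$|D|^4\leq U\Big(4|D|^2+\frac13\sum_{i\neq j}(d_i+d_j)^2\Big)=\frac{2(n+4)}3\,U|D|^2 ,$$
which gives the second inequality.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}

\subsection{The $(n-1)$-form $\Psi$.}\quad
Fix constants $\alpha$ and $\kappa$ with
\begin{equation}\label{adm}
\alpha\geq\frac12,\qquad 0\leq\kappa\leq\min\Big\{\frac23,\ \frac1{n+4}+\frac{2\alpha-1}n\Big\}.
\end{equation}

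To compare the form $\Psi$ defined below with $\psi$, consider an open set on which the $\lambda_i$ are distinct. The connection forms of the principal frame satisfy $(\lambda_i-\lambda_k)\omega_{ik}(e_i)=h_{iik}$. Up to a constant factor, the form of \cite{dB90, TWY20, TY20} is
$$\psi=\sum_{i\neq k}\omega_{ik}(e_i)\,{*\theta_k}.$$
Multiply the term with indices $i,k$ by the symmetric weight
$$3(\lambda_i-\lambda_k)^2\Big((\alpha-1)\lambda_i\lambda_k-\tfrac{(1+\kappa)H}2(\lambda_i+\lambda_k)\Big).$$
Using \eqref{con1} and $df(e_k)=3\sum_i\lambda_i^2h_{iik}$, the resulting form can be written as
\begin{equation}\label{Psi}
\Psi=*\Big((\alpha-1)\,df\circ\mathcal A-\tfrac{(1+\kappa)H}2\,df\Big).
\end{equation}
This expression is smooth on the whole of $M$, and we take it as the definition.

Put $\eta=(1-\kappa)H$ and
\begin{equation}\label{W}
W(x,y,z)=n+3\alpha+\eta s+\alpha(s^2-2q).
\end{equation}
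Add $\alpha-1$ times \eqref{I2} to \eqref{I3}, and subtract $\frac32\kappa$ times \eqref{I1}. This yields
\begin{equation}\label{dPsi}
d\Psi=\Big(Z+\big(1-\tfrac32\kappa\big)(n-S)\br1+\br W\Big)\,\mathrm{vol},
\end{equation}
where
$$Z=|\nabla^2\mathcal A|^2+3(\alpha-1)T-\tfrac32\kappa|D|^2 .$$
By Lemma \ref{est} and \eqref{adm},
$$Z\geq\frac32\Big((2\alpha-1)T+\frac{|D|^2}{n+4}-\kappa|D|^2\Big)\geq0 .$$
The second term in \eqref{dPsi} is also non-negative. Stokes' theorem therefore gives
\begin{equation}\label{stokes}
\int_M\br W\leq0 .
\end{equation}
We shall choose $\alpha$ and $\kappa$ so that $\br W$ is bounded below by a positive multiple of $|\nabla\mathcal A|^2$.

\subsection{The sign of $\br W$.}\quad
Separate the terms with a repeated index:
\begin{gather}
\br W=\sum_{i,j,k\ \mathrm{distinct}}W(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2+\sum_kL(k),\label{split}\\
L(k)=\sum_i\varepsilon_i\,W(\lambda_i,\lambda_i,\lambda_k)\,h_{iik}^2 .\nonumber
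\end{gather}
Here, for fixed $k$, we set $\varepsilon_k=1$ and $\varepsilon_i=3$ for $i\neq k$.

Some coefficients of $L(k)$ may be negative, so the relations \eqref{con1} have to be used. Observe that
$$W(x,x,y)=n+3\alpha+\eta(2x+y)+\alpha(4xy-y^2)$$
is affine in $x$. Let $N_k=\sum_i\varepsilon_ih_{iik}^2$. If $N_k=0$, then $L(k)=0$. Otherwise
\begin{equation}\label{mean}
L(k)=N_k\,W(x_k,x_k,\lambda_k),\qquad x_k=\frac1{N_k}\sum_i\varepsilon_i\lambda_ih_{iik}^2 .
\end{equation}
The position of the mean value $x_k$ is controlled by the next statement, which we prove at the end of the paper.

\vspace{2mm}
\noindent
\textbf{Assertion 4.1.} \emph{Let $\ell,a\in\mathbb R^n$ with $a\neq0$ and $\sum_i\ell_ia_i=0$. Fix $k$ and put}
$$u=\frac{\sum_i\varepsilon_i\ell_ia_i^2}{\sum_i\varepsilon_ia_i^2},\qquad v=\ell_k,\qquad r=\Big(\sum_{i\neq k}\ell_i^2\Big)^{1/2}.$$
\begin{enumerate}
\item[(a)] \emph{If $uv\geq0$, then $5u^2-2uv\leq3r^2$.}
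\item[(b)] \emph{If $uv<0$ and $|v|\leq2|u|$, then $2u^2\leq r^2$.}
\item[(c)] \emph{If $uv<0$, then $u^2\leq r^2$.}
\end{enumerate}

\begin{lem}\label{crit}
Let $\xi$ and $\rho$ be constants with $\rho\geq S-2\xi H+n\xi^2$. Put
\begin{gather*}
m=\max\{0,1-\xi\},\qquad C=n+3\alpha+3\eta\xi+3\alpha\xi^2,\qquad E=\eta+2\alpha\xi,\\
W_1=C-2\alpha(\rho+m^2)-\frac{E^2}{4\alpha},\qquad W_2=C-\frac{12}7\alpha\rho-\frac{7E^2}{20\alpha}.
\end{gather*}
Then $\br W\geq\min\{W_1,W_2\}\,|\nabla\mathcal A|^2$ on $M$.
\end{lem}

\begin{proof}
Let $\ell_i=\xi-\lambda_i$. Then $\sum_i\ell_i^2\leq\rho$. Moreover, $\ell_i\geq-m$ by Proposition \ref{bound}, and $\sum_i\ell_ih_{iik}=0$ by \eqref{con1}.

For a triple $(x,y,z)$, let $e$ be the sum of $\xi-x$, $\xi-y$ and $\xi-z$, and let $Q$ be the sum of their squares. Then $s=3\xi-e$ and $s^2-2q=3\xi^2-2\xi e+e^2-2Q$, so
$$W=C-Ee+\alpha e^2-2\alpha Q .$$
Minimizing over $e$, we see that
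\begin{equation}\label{alt}
\begin{aligned}
Q\leq\rho+m^2\quad&\Longrightarrow\quad W\geq W_1,\\
7Q\leq6\rho+e^2\quad&\Longrightarrow\quad W\geq W_2 .
\end{aligned}
\end{equation}
By \eqref{split} and \eqref{mean}, it suffices to check one of the hypotheses in \eqref{alt} for each of the triples which occur there.

For $(\lambda_i,\lambda_j,\lambda_k)$ with distinct indices, clearly $Q\leq\rho$. For $(x_k,x_k,\lambda_k)$, apply Assertion 4.1 with $a_i=h_{iik}$. Then $u=\xi-x_k$, and
$$e=2u+v,\qquad Q=2u^2+v^2,\qquad r^2+v^2\leq\rho .$$
There are three possibilities.

\noindent
(1) If $uv\geq0$, then (a) gives $7Q-e^2=10u^2-4uv+6v^2\leq6\rho$.

\noindent
(2) If $uv<0$ and $|v|\leq2|u|$, then (b) gives $Q\leq\rho$.

\noindent
(3) If $uv<0$ and $|v|>2|u|$, then (c) gives $Q\leq\rho+u^2$. When $u<0$, we have $|u|\leq m$, because $u$ is a mean of the $\ell_i$. When $u>0$, we have $v<0$, so $u<|v|\leq m$. In both cases $Q\leq\rho+m^2$.
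\end{proof}

\subsection{The choice of the weights.}\quad
Suppose first that $n\leq9$. In Lemma \ref{crit} we take
$$\xi=\frac H5,\qquad\rho=n-\xi^2 .$$
This is allowed, since $S-2\xi H+n\xi^2=S-(10-n)\xi^2\leq\rho$.

\vspace{2mm}
\noindent
\textbf{Case 1: $n\leq9$ and $H^2\leq n+2$.}\quad Take $\alpha=\frac12$ and $\kappa=\frac1{15}$, which satisfy \eqref{adm}. Then
$$\eta=\tfrac{14}3\xi,\qquad C=n+\tfrac32+\tfrac{31}2\xi^2,\qquad E=\tfrac{17}3\xi .$$
Using $m\leq1$ and $\xi^2\leq(n+2)/25$, we obtain
\begin{align*}
W_1&=\frac32-m^2+\frac49\,\xi^2\geq\frac12,\\
W_2&=\frac n7+\frac32-\frac{1928}{315}\,\xi^2\geq\frac n7+\frac32-\frac{49}{8}\cdot\frac{n+2}{25}=\frac{1414-143n}{1400}>0 .
\end{align*}

\vspace{2mm}
\noindent
\textbf{Case 2: $n\leq9$ and $H^2>n+2$.}\quad Take $\alpha=0.72$ and $\kappa=\frac18$. These satisfy \eqref{adm}, because $\frac1{13}+\frac{0.44}9>0.1258$. The following values are exact:
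\begin{gather*}
\eta=4.375\,\xi,\qquad C=n+2.16+15.285\,\xi^2,\\
E=5.815\,\xi,\qquad E^2=33.814225\,\xi^2 .
\end{gather*}
Since $\xi^2>(n+2)/25\geq0.24$, we have $\xi>0.489$, and hence $1.44\,m^2<0.38$. Therefore
\begin{align*}
W_1&=2.16-0.44\,n+\Big(16.725-\frac{33.814225}{2.88}\Big)\xi^2-1.44\,m^2\\
&>2.16-0.44\,n+4.98\cdot\frac{n+2}{25}-0.38\\
&=2.1784-0.2408\,n>0,\\[1mm]
W_2&=2.16-\frac{1.64}7\,n+\Big(15.285+\frac{8.64}7-\frac{7\cdot33.814225}{14.4}\Big)\xi^2\\
&>0.05+(16.51-16.44)\,\xi^2>0 .
\end{align*}

We now let $n>3$ be arbitrary.

\vspace{2mm}
\noindent
\textbf{Case 3: $H\leq1$.}\quad Take $\alpha=\frac12$, $\kappa=\frac1{n+4}$, $\xi=0$ and $\rho=n$. Then $0<\eta<1$ and $m=1$, so
$$W_1=\frac{1-\eta^2}2>0,\qquad W_2=\frac n7+\frac32-\frac7{10}\eta^2>0 .$$

\vspace{2mm}
\noindent
\textbf{Case 4: $H\leq\frac12(c-2)$, where $c=\sqrt{n-1}$.}\quad Take $\alpha=\frac12$ and $\kappa=0$. Here we show directly that all the coefficients of $\br W$ are positive.

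If $\lambda_i<0$, the other principal curvatures have sum greater than $|\lambda_i|$. So $S\geq\frac n{n-1}\lambda_i^2$, and hence $\lambda_i\geq-c$. Together with Proposition \ref{bound}, this shows that all the $\lambda_i$ lie in $[-c,1]$.

The polynomial $W=c^2+\frac52+Hs+\frac12s^2-q$ is concave in each variable separately, so its minimum on $[-c,1]^3$ is attained at a vertex. Since $0<H\leq\frac12(c-2)$,
\begin{align*}
W(1,1,1)&=c^2+4+3H>\tfrac12,\\
W(1,1,-c)&=\tfrac12+\tfrac12(c-2)^2-H(c-2)\geq\tfrac12,\\
W(1,-c,-c)&=c^2-2c+2-H(2c-1)\geq2,\\
W(-c,-c,-c)&=\tfrac52c^2+\tfrac52-3Hc>\tfrac12 .
\end{align*}
Hence $\br W\geq\frac12|\nabla\mathcal A|^2$.

\vspace{2mm}
In all four cases, \eqref{stokes} now implies that $\nabla\mathcal A=0$. The principal curvatures are then constant and $t_{ij}=0$, so any two distinct principal curvatures have product $-1$. By the classification of hypersurfaces with parallel second fundamental form \cite{Law69}, $M$ is locally a round hypersphere or a product $S^k(r)\times S^{n-k}(\sqrt{1-r^2})$. Since $M$ is closed and connected, its image is the whole of this hypersurface. This proves Theorem \ref{main}.

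\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
If $M$ is proper biharmonic with constant $H$, then $S=n$ by \eqref{bih}. Under (i) or (ii), Theorem \ref{main} gives $\nabla\mathcal A=0$, and \eqref{lap} becomes $H(\mathcal A^2-I)=0$. Thus the principal curvatures are $-1$ and $1$, with multiplicities $k$ and $n-k$, and $H=n-2k>0$. These are the hypersurfaces \eqref{std}, the hypersphere being the case $k=0$.

If $H\leq1$, then (ii) holds, so $H=n-2k=1$. This proves Corollary \ref{cor1}. Corollary \ref{cor2} follows from it and Theorem 1.
\end{proof}

It remains to prove Assertion 4.1.

\begin{proof}[Proof of Assertion 4.1]
The case $u=0$ is trivial. Otherwise we replace $\ell$ by $\ell/u$, and so assume that $u=1$. The definition of $u$ then says that
\begin{equation}\label{Phi}
\Phi:=(1-v)a_k^2+3\sum_{i\neq k}(1-\ell_i)a_i^2=0 .
\end{equation}
In particular, $\ell_j\geq1$ for some $j$. If $v<0$, then $j\neq k$, so $r\geq1$. This proves (c).

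Suppose that (a) or (b) fails. Then one of the following holds:
\begin{gather}
v\geq0\quad\text{and}\quad r^2<1+\tfrac23(1-v);\label{A}\\
-2\leq v<0\quad\text{and}\quad r^2<2 .\label{B}
\end{gather}
In both cases $r^2<2$. We shall show that $\Phi>0$, contradicting \eqref{Phi}.

\vspace{2mm}
\noindent
(1) Suppose that $v\geq1$. By \eqref{A}, $r<1$ and
$$1-r\geq\tfrac12(1-r^2)>\tfrac13(v-1).$$
Let $Y=\sum_{i\neq k}a_i^2$. From $va_k=-\sum_{i\neq k}\ell_ia_i$ we get $v^2a_k^2\leq r^2Y$. Hence $a_k^2\leq Y$, and in particular $Y>0$. Since $\ell_i\leq r$ for $i\neq k$,
$$\Phi\geq\big(3(1-r)-(v-1)\big)Y>0 .$$

\vspace{2mm}
\noindent
(2) Suppose that $v<1$. Then $\ell_j=1+\delta$ for some $j\neq k$ and $\delta\geq0$. Put $\tau=(\sum_{i\neq j,k}\ell_i^2)^{1/2}$. From $(1+\delta)^2+\tau^2=r^2<2$ it follows that $(1+\delta)+\tau<2$, that is,
\begin{equation}\label{tau}
0\leq\tau<1-\delta .
\end{equation}
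Write $\Phi=\Phi'-3\delta a_j^2$, where
$$\Phi'=(1-v)a_k^2+3\sum_{i\neq j,k}(1-\ell_i)a_i^2 .$$
All the coefficients of $\Phi'$ are positive. Since $a\neq0$ and $(1+\delta)a_j=-\sum_{i\neq j}\ell_ia_i$, some $a_i$ with $i\neq j$ is non-zero, so $\Phi'>0$. Applying the Cauchy--Schwarz inequality to the same relation gives
$$(1+\delta)^2a_j^2\leq\Big(\frac{v^2}{1-v}+\frac{\tau^2}{3(1-\tau)}\Big)\Phi' .$$
Since $\delta<1-\tau$, this implies
$$(1+\delta)^2\cdot3\delta a_j^2\leq\Big(\frac{3\delta v^2}{1-v}+\tau^2\Big)\Phi' .$$
Thus $\Phi>0$ will follow from
\begin{equation}\label{last}
\frac{3\delta v^2}{1-v}+\tau^2<(1+\delta)^2 .
\end{equation}

If \eqref{B} holds, then $(3v-2)(v+2)\leq0$, that is, $3v^2\leq4(1-v)$. By \eqref{tau}, the left side of \eqref{last} is less than $4\delta+(1-\delta)^2=(1+\delta)^2$.

If \eqref{A} holds, then $0\leq v<1$ and $2\delta+\tau^2\leq r^2-1<\frac23(1-v)$. Hence
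$$\frac{3\delta v^2}{1-v}+\tau^2\leq\frac3{2(1-v)}\,(2\delta+\tau^2)<1 .$$
So \eqref{last} holds in both cases, and the assertion follows.
\end{proof}

\end{document}
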